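# MFV SUSY with a High-Scale Seesaw: Accidental Lepton Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In MFV SUSY, minimal flavor violation with holomorphic spurions replaces R-parity. For massless neutrinos it leaves $\bar u\bar d\bar d$ as the only renormalizable R-parity violating interaction. A Majorana seesaw spoils this result, and proton decay then bounds the right-handed neutrino masses. We remove the bound without adding fields or imposing a parity. We treat $\mu$ as a spurion and enlarge the flavor group to the largest connected non-anomalous group that preserves the $\bar u\bar d\bar d$ vertex. The superpotential then conserves lepton parity to all orders. Every other vertex that violates it is suppressed by Yukawa determinants or by powers of the cutoff, to about $10^{-28}$ for typical parameters, whatever the seesaw scale. We show that this suppression is essentially optimal, and that no such group removes the bound if $\mu$ is neutral.

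## 1 Introduction

Supersymmetry without R-parity needs another explanation for the long life of the proton. Nikolidakis and Smith proposed minimal flavor violation (MFV) for this purpose [2]. Csáki, Grossman and Heidenreich added the requirement that the spurions enter the superpotential holomorphically [1]. In their theory, MFV SUSY, massless neutrinos leave a single renormalizable R-parity violating term,

$$W_{\rm BNV}=\tfrac12 w''\,(Y_u\bar u)(Y_d\bar d)(Y_d\bar d). \tag{1.1}$$

It lets the lightest superpartner decay while leaving the proton effectively stable.

Majorana neutrinos change this. The seesaw spurions allow an $LL\bar e$ coupling and bilinear lepton number violation. The resulting proton decay limits the right-handed neutrino mass scale to [1]

$$M_R\lesssim 10^{9}\ {\rm GeV}\left(\frac{10}{\tan\beta}\right)^{3}\left(\frac{m_{\rm soft}}{\rm TeV}\right)^{3/2}\left(\frac{\Lambda}{10^{16}\ {\rm GeV}}\right)^{1/2}, \tag{1.2}$$

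where $\Lambda$ is the cutoff. This excludes the conventional seesaw with order-one Yukawa couplings. One could impose lepton parity, $(-1)^L$, but it has an $SU(2)_L$ anomaly [6] and is as arbitrary as R-parity.

Here we obtain lepton parity as an accidental symmetry. We keep the fields and couplings of [1] and make one change. Instead of the nonabelian flavor group alone, we impose every continuous non-anomalous flavor symmetry that preserves (1.1), with $\mu$ among the spurions. We prove three results.

1. The superpotential conserves lepton parity to all orders. Thus (1.1) remains its only renormalizable R-parity violating term when neutrinos have Majorana masses.
2. All other lepton-odd vertices obey a bound that does not depend on the neutrino spurions. The limit (1.2) disappears.
3. No non-anomalous flavor group that preserves (1.1) forbids the leading terms of this bound. If $\mu$ is neutral, none removes (1.2).

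The closest earlier idea is the "LV–BV separation" of Lee, Matchev and Wang [8], developed in [9]. They showed that a non-anomalous $U(1)'$ that forbids the $\mu$ term cannot allow both lepton and baryon number violating renormalizable couplings. We use the same feature of the $SU(2)_L$ anomaly. Their construction needs exotic quarks, and its baryon-violating branch leaves a lepton triality unbroken, which excludes Majorana masses. Here the Yukawa spurions do the work of the exotic quarks and triality is broken by the seesaw. The size of the remaining violation must therefore be determined.

Anomaly relations between $\mu$ and Yukawa determinants are known from abelian flavor models [10]. Ref. [2] noted that imposing the (anomalous) $U(1)$ of the lepton doublets suppresses lepton number violation by $\det Y_e$. Other approaches use fractional horizontal lepton charges [7] or discrete R-symmetries [11]. Among the ultraviolet completions of MFV SUSY [4, 5], that of [5] controls lepton number violation with a discrete R-symmetry. Recent MFV analyses without supersymmetry still tie the proton lifetime to the scale of lepton number violation [12].

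We define the theory in §2 and give its superpotential in §3. The bound is stated in §4, and §5 shows that it cannot be improved. In §6 we estimate the proton lifetime, and §7 concludes. The longer proofs are in the appendices.

## 2 The non-anomalous flavor group

The fields are those of the MSSM and three right-handed neutrinos $\bar N$, with

$$W=\mu H_uH_d+Y_uQH_u\bar u+Y_dQH_d\bar d+Y_eLH_d\bar e+Y_NLH_u\bar N+\tfrac12M_N\bar N\bar N+W_{\rm BNV}. \tag{2.1}$$

We regard the four Yukawa matrices, $M_N$ and $\mu$ as expectation values of chiral superfields. Under $U(3)^6\times U(1)_{H_u}\times U(1)_{H_d}$ they transform so that the first six terms of (2.1) are invariant.

Consider a $U(1)$ with generation-independent charges $q,u,d,l,e,n,h_u,h_d$. Its anomalies with $SU(3)_C$, $SU(2)_L$ and hypercharge vanish if

$$2q+u+d=0,\qquad 9q+3l+h_u+h_d=0,\qquad q+8u+2d+3l+6e+h_u+h_d=0. \tag{2.2}$$

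This is what we mean by non-anomalous. It ensures that the selection rules survive standard model instantons. The vertex (1.1) is invariant if

$$3q+h_u+2h_d=0. \tag{2.3}$$

These four conditions are independent, so the solutions form a four-dimensional space. It is spanned by hypercharge and the three symmetries in Table 1.

| | $Q$ | $\bar u$ | $\bar d$ | $L$ | $\bar e$ | $\bar N$ | $H_u$ | $H_d$ | $Y_u$ | $Y_d$ | $Y_e$ | $Y_N$ | $M_N$ | $\mu$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $U(1)_P$ | −3 | 3 | 3 | 7 | −9 | −10 | 3 | 3 | −3 | −3 | −1 | 0 | 20 | −6 |
| $U(1)_A$ | 0 | 1 | −1 | 0 | −1 | 0 | 0 | 0 | −1 | 1 | 1 | 0 | 0 | 0 |
| $U(1)_N$ | 0 | 0 | 0 | 0 | 0 | 1 | 0 | 0 | 0 | 0 | 0 | −1 | −2 | 0 |

*Table 1: The non-anomalous abelian symmetries that preserve (1.1).*

We impose MFV with respect to

$$G=SU(3)^6\times U(1)_P\times U(1)_A\times U(1)_N. \tag{2.4}$$

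Ref. [1] omitted the abelian factors, since they tend to restore R-parity. Only the one combination excluded by (2.3) does so. The group $G$ contains neither matter parity nor lepton parity. It allows (1.1), $B_\mu$, and the usual MFV soft masses and $A$-terms. The estimates of [1] for squark mixing, $n-\bar n$ oscillations, dinucleon decay and LSP decay therefore carry over.

As in [1], supersymmetry is broken by a flavor-neutral spurion $X$, with $X/\Lambda=\theta^2m_{\rm soft}$. We take $|\mu|\lesssim m_{\rm soft}\ll M_R\lesssim\Lambda$ and define

$$\mu_N=M_N/\Lambda,\qquad \epsilon=m_{\rm soft}/\Lambda .$$

The Yukawa eigenvalues and the entries of $\mu_N$ are at most one. The Lagrangian is the most general invariant power series with order-one coefficients.

We call each monomial in the components of the superfields and spurions a *vertex*. It is *lepton-odd* if it contains an odd number of $L,\bar e,\bar N$ and their conjugates. Count $X/\Lambda$ and $\mu_N$ as dimensionless and $\mu$ as having dimension one. If a vertex then comes with $\Lambda^{-p}$, we define its *weight* by

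$$w=\epsilon^{\,p}\times\big|\text{product of its Yukawa and }\mu_N\text{ entries}\big|. \tag{2.5}$$

The weight measures the couplings contained in the vertex, in units of $m_{\rm soft}$.

By the superpotential we mean all $F$-terms without derivatives or field strengths, including those that contain $X$. Any other vertex with $f$ matter or Higgs superfields and $k$ factors of $\mu$ or $\mu^\dagger$ has

$$p\ge f+k-2. \tag{2.6}$$

For a $D$-term this is dimensional analysis. An $F$-term starts one unit lower, but derivatives or field strengths add at least two.

## 3 The superpotential with Majorana neutrinos

Appendix A shows that the holomorphic $SU(3)_L\times SU(3)_e\times SU(3)_N\times U(1)_N$ singlets of the lepton sector are generated by

$$LY_e\bar e,\qquad LY_N\bar N,\qquad \bar NM_N\bar N,\qquad \det Y_e. \tag{3.1}$$

Each contains an even number of lepton fields. This gives our first result.

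*The superpotential conserves lepton parity to all orders in fields and spurions. Its only renormalizable R-parity violating term is (1.1), with the corresponding $A$-term.*

In particular, the $LL\bar e$ coupling of [1] is absent. It was built from the cofactor matrix of $Y_N$ and is charged under $U(1)_N$. Appendix A also shows that $\mu$ is the only allowed holomorphic coefficient of $H_uH_d$. A small $\mu$ is thus protected by the flavor symmetry, as the small Yukawa couplings are.

## 4 Lepton-odd vertices

The limit (1.2) comes from nonholomorphic terms, to which we now turn.

### 4.1 A selection rule

Use $SU(3)_{u,d,e}$ to make each $Y_f^\dagger Y_f$ diagonal. The column of $Y_f$ that multiplies $\bar f_i$ then has length $y_{f_i}$. For a given vertex, let $n_\Phi$ be the number of fields $\Phi$ minus the number of $\Phi^\dagger$. Define $k_\mu$ and $k_M$ in the same way for $\mu$ and $\mu_N$, and $k_{f_i}$ for the entries of the $i$th column of $Y_f$.

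Invariance under the diagonal subgroup of $SU(3)_f$ requires

$$n_{f_i}-k_{f_i}=E_f\qquad(f=u,d,e), \tag{4.1}$$

where the integer $E_f$ is the same for all three generations. Define also

$$\ell=n_L-n_e-n_N,\qquad \sigma=k_\mu+\tfrac12\,(n_Q+n_L-n_{H_u}-n_{H_d}).$$

Here $\sigma$ is an integer, because the number of $SU(2)_L$ doublets is even. Adding the charges in Table 1, invariance under $U(1)_A$ and $U(1)_P$ reads

$$E_u=E_d+E_e,\qquad -6\sigma+9E_u+9E_d+3E_e+10\,\ell+20\,k_M=0. \tag{4.2}$$

Eliminating $E_u$ gives $3\sigma\equiv9E_d+6E_e+5\ell \pmod{10}$. Multiplying by 7, we find

$$\sigma\equiv 3E_d+2E_e+5\,\ell\pmod{10}. \tag{4.3}$$

The neutrino spurions have dropped out. A lepton-odd vertex with all $E_f=0$ needs $|\sigma|\ge5$, and so has high dimension. The electroweak instanton vertex, with twelve matter doublets and two higgsinos, has this value. A smaller $|\sigma|$ requires nonzero $E_f$, which by (4.1) costs Yukawa couplings from every generation.

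### 4.2 The bound

Let $\delta_f=|\det Y_f|$ and $\delta=\max(\delta_u,\delta_d,\delta_e)$. Let $y_0$ be the smallest charged-fermion Yukawa coupling. With the running masses of [1], and $\tan\beta\gg1$,

$$\delta_u\simeq2.4\times10^{-8},\quad \delta_d\simeq8\times10^{-11}\tan^3\beta,\quad \delta_e\simeq1.8\times10^{-11}\tan^3\beta,\quad y_0\simeq7\times10^{-6}. \tag{4.4}$$

We assume

$$\epsilon\le y_0^2\le\delta_u\le y_0,\qquad \delta^2\le\delta_u. \tag{4.5}$$

These inequalities hold for $3\le\tan\beta\le45$ and $\Lambda\gtrsim2\times10^{10}\,m_{\rm soft}$. Our second result, proved in Appendix B, is the following.

*For any $Y_N$ and $M_N$, every lepton-odd vertex other than the tadpole $\int d^4\theta\,\Lambda\,t\bar N$ has weight at most*

$$\eta=\delta_u\,\delta\,\max(\delta^2,\epsilon). \tag{4.6}$$

*The tadpole coefficient, which may multiply $X$ and $X^\dagger$, obeys $|t|\le\delta_u^2\delta^2$.*

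The bound covers Kähler terms, soft terms and higher-derivative terms of every dimension. Singlet tadpoles were assumed absent in [1]. Appendix C shows that they are harmless here.

## 5 Limits on the suppression

The spurion responsible for (1.2) is [1]

$$\mathcal V_a=\varepsilon_{abc}\big(Y_eY_e^\dagger\,Y_N\mu_N^\dagger Y_N^T\big)^{bc},\qquad |\mathcal V|\sim y_\tau^2\,\frac{M_R^2m_\nu}{\Lambda v_u^2}. \tag{5.1}$$

It is nonzero whenever $Y_N\mu_N^\dagger Y_N^T$ is not diagonal in the charged-lepton mass basis.

Take any element of $U(3)^6\times U(1)^2$, which may belong to a discrete symmetry. Let $D_\Phi$ be its determinant on the three generations of $\Phi$, and let $z_u,z_d$ be its phases on $H_u,H_d$. Suppose that it preserves (1.1) and has no $SU(3)_C$ or $SU(2)_L$ anomaly. With $z=z_uz_d$, this means

$$D_Qz_uz_d^2=1,\qquad D_Q^2D_uD_d=1,\qquad D_Q^3D_L\,z=1. \tag{5.2}$$

The first and third conditions give $D_L=z_u^2z_d^5$. The $\varepsilon$-tensor and the two factors of $Y_N$ in (5.1) give $\mathcal V^\dagger L\to D_Lz_u^2\,\mathcal V^\dagger L$. The product $\det Y_u\det Y_d$ acquires the phase $(D_Q^2D_uD_dz^3)^{-1}$. The relevant phases are therefore those of Table 2.

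| | $\mathcal V^\dagger LH_u$ | $\mathcal V^\dagger LH_d^\dagger$ | $\mu$ | $\det Y_u\det Y_d$ |
|---|---|---|---|---|
| phase | $z^5$ | $z^4$ | $z^{-1}$ | $z^{-3}$ |

*Table 2: Phases under any transformation obeying (5.2).*

If $\mu$ is neutral, then $z=1$ and $\mathcal V^\dagger LH_u$ is invariant. Thus *no non-anomalous flavor group that preserves (1.1) and the $\mu$ term can remove the limit (1.2).*

Whether or not $\mu$ is neutral, every such group allows

$$\int d^4\theta\ \frac{X^\dagger X}{\Lambda^2}\,\frac{\mu}{\Lambda}\,\det Y_u\det Y_d\ \mathcal V^\dagger LH_d^\dagger. \tag{5.3}$$

The group $G$ also allows

$$\int d^4\theta\ \frac{X^\dagger X}{\Lambda^2}\,\det Y_u\,(\det Y_d)^2\det Y_e^\dagger\ \mathcal V^\dagger LH_d^\dagger, \tag{5.4}$$

whose $U(1)_P$ charge is $-9-18+3+24=0$ and whose $U(1)_A$ charge is $-3+6-3=0$. By (2.2) and (2.3), any connected non-anomalous group that preserves (1.1) lies in $G$, up to hypercharge. It therefore allows (5.4) as well.

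These soft slepton–Higgs mixings have weights $\epsilon\,\delta_u\delta_d|\mathcal V|$ and $\delta_u\delta_d^2\delta_e|\mathcal V|$. For $\tan\beta\gtrsim7$, where $\delta=\delta_d$, they reproduce the two terms of (4.6) up to the factors $|\mathcal V|$ and $\delta_e/\delta_d\simeq0.2$. The factor $|\mathcal V|$ is of order $y_\tau^2$ when $Y_N$ and $\mu_N$ are of order one. In this sense the bound is optimal. We have not considered R-symmetries or additional fields.

## 6 Constraints from proton decay

Sections 3–5 are exact statements about the spurion expansion. The lifetimes below are order-of-magnitude estimates, made with the hadronic input of [1]. As there, we assume that the gravitino is heavier than the proton, so that proton decay requires a lepton-odd vertex.

Ref. [1] finds a $p\to K^+\bar\nu$ lifetime of $2.3\times10^{33}$ yr when the bilinear coupling has the value

$$\mathcal V_{\max}\simeq\frac{3\times10^{-11}}{\tan^4\beta}\left(\frac{m_{\rm soft}}{\rm TeV}\right)^3. \tag{6.1}$$

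Our bilinears are at most $\eta$, so this channel has $\tau_1\gtrsim2.3\times10^{33}\ {\rm yr}\times(\mathcal V_{\max}/\eta)^2$.

For a more conservative estimate, combine an arbitrary lepton-odd vertex with the largest baryon-violating coupling, $\lambda''_{tsb}\simeq2\times10^{-4}(\tan\beta/45)^2$. Ignoring all loop, chiral and flavor-changing suppression, we obtain

$$\tau_2^{-1}\sim\frac{m_p}{8\pi}\,C^2\tilde\Lambda^4,\qquad C=\frac{\eta\,\lambda''_{tsb}}{m_{\rm soft}^2},\qquad \tilde\Lambda=250\ {\rm MeV}. \tag{6.2}$$

A single vertex can also violate both baryon number and lepton parity. It needs at least four superfields, so $p\ge2$. For $p=2$, Appendix B gives $C\le\Lambda^{-2}\delta_u\delta\max(1,\delta^2/y_0^4)$. For $p\ge3$, $C\le\epsilon^3/m_{\rm soft}^2$. Both are below (6.2) for the parameters of Table 3.

| $\tan\beta$ | $\eta$ | $\mathcal V_{\max}$ | $\tau_1$ (yr) | $\tau_2$ (yr) |
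|---|---|---|---|---|
| 3 | $6\times10^{-29}$ | $4\times10^{-13}$ | $10^{64}$ | $10^{52}$ |
| 10 | $2\times10^{-28}$ | $3\times10^{-15}$ | $10^{59}$ | $10^{49}$ |
| 45 | $9\times10^{-24}$ | $7\times10^{-18}$ | $10^{45}$ | $10^{37}$ |

*Table 3: Estimated lower limits on the proton lifetime for $m_{\rm soft}=1$ TeV and $\Lambda=10^{16}$ GeV, rounded down. They do not depend on $M_R$.*

All entries exceed the Super-Kamiokande limit of $2.4\times10^{34}$ yr on $p\to e^+\pi^0$ [14]. For comparison, take $M_R=10^{14}$ GeV, $m_\nu=0.1$ eV and $\tan\beta=10$. In the original theory, (5.1) gives $|\mathcal V|\sim3\times10^{-5}$, ten orders of magnitude above $\mathcal V_{\max}$. With the group $G$, the bilinears lie at least thirteen orders of magnitude below it.

## 7 Conclusions

The central result of MFV SUSY extends to Majorana neutrinos once the non-anomalous abelian symmetries of the $\bar u\bar d\bar d$ vertex are imposed. Lepton parity is then exact in the superpotential and is broken elsewhere only at the level (4.6). Proton decay no longer restricts the seesaw scale, and the baryon-violating phenomenology is unchanged. The price is a larger flavor group under which $\mu$ is charged. Section 5 shows that, for this field content and without R-symmetries, the price cannot be avoided.

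Several issues remain. Charged-lepton flavor violation still constrains $Y_NY_N^\dagger$, and the limit of [1] on a light gravitino still applies. The symmetry protects $\mu$ but does not explain why it is close to $m_{\rm soft}$. Generating $\mu$ from a charged supersymmetry-breaking field would change the power counting. Finally, $G$, like the original flavor group, has 't Hooft anomalies and cannot be gauged without further matter. We have not constructed such a completion.

## Appendix A: Holomorphic singlets

We use the first fundamental theorem of invariant theory [13] in two forms:

- Polynomial invariants of $GL(3)$ acting on tensors are spanned by complete contractions of upper with lower indices.
- Invariants of $SL(3)$ acting on vectors and covectors are generated by their contractions and by determinants of three vectors or three covectors.

A holomorphic invariant of a compact group is invariant under its complexification. We may treat the group factors one at a time, since averaging lifts an invariant of a quotient ring to an invariant of the polynomial ring.

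The complexification of $SU(3)_N\times U(1)_N$ acts as $GL(3)$. Only $\bar N$ carries an upper index, while $Y_N$ and $M_N$ carry lower ones. The invariants are therefore generated by $Y_N\bar N$ and $\bar NM_N\bar N$.

Under $SU(3)_e$ there is one vector, $\bar e$, and three covectors, the rows of $Y_e$. The invariants are generated by $Y_e\bar e$ and $\det Y_e$.

Under $SU(3)_L$ there remain two vectors, $Y_e\bar e$ and $Y_N\bar N$, and two covectors, the $SU(2)_L$ components of $L$. No determinant can be formed, and the contractions complete the list (3.1).

Similarly, $Y_u$ and $Y_d$ enter only through $Y_u\bar u$, $Y_d\bar d$, $\det Y_u$ and $\det Y_d$. The singlets made of spurions alone are thus

$$(\det Y_u)^a(\det Y_d)^b(\det Y_e)^c\mu^k,$$

with $U(1)_P$ charge $-(9a+9b+3c+6k)$.

A renormalizable R-odd term that is lepton-even must be $\bar u\bar d\bar d$. Invariance under $SU(3)_Q$ gives it the form (1.1), and $U(1)_P$ forbids any additional singlet factor. A coefficient of $H_uH_d$ must have $9a+9b+3c+6k=6$ and, by $U(1)_A$, $a=b+c$. The only solution is $\mu$ itself.

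## Appendix B: Proof of the bound

Consider a lepton-odd vertex. By §3 it is not in the superpotential, so (2.6) applies. Counting conjugates too, suppose that it contains $r$ fields $\bar u,\bar d,\bar e$, $s$ doublets, $\nu$ fields $\bar N$, and $k$ factors of $\mu$. Then

$$p\ge r+s+\nu+k-2,\qquad |\sigma|\le k+s/2. \tag{B.1}$$

### B.1 Yukawa factors

By (4.1), the vertex contains at least $|n_{f_i}-E_f|$ entries from the $i$th column of $Y_f$ or its conjugate. Each has modulus at most $y_{f_i}\le1$. Since $|n_{f_i}-E_f|\ge|E_f|-|n_{f_i}|$,

$$w\le\epsilon^p\prod_{f,i}y_{f_i}^{|n_{f_i}-E_f|}\le\epsilon^p\,y_0^{-r}\,\Pi,\qquad \Pi\equiv\delta_u^{|E_u|}\delta_d^{|E_d|}\delta_e^{|E_e|}. \tag{B.2}$$

Using $\epsilon\le y_0^2$, we get $w\le\epsilon^{\rho}\,\Pi$ with $\rho=r/2+s+\nu+k-2$. Gauge invariance implies $r+s+2\nu\ge2$, so (B.1) gives $\rho\ge|\sigma|-1$. Whenever $\rho\ge0$, therefore,

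$$w\le\epsilon^{\max(0,\,|\sigma|-1)}\,\Pi. \tag{B.3}$$

### B.2 Solutions of the selection rule

For odd $\ell$, (4.3) reads $\sigma\equiv3E_d+2E_e+5\pmod{10}$. Let $D=|E_u|+|E_d|+|E_e|$. Since $E_u=E_d+E_e$, we have $D=2\max_f|E_f|$. Table 4 lists all possibilities.

| $(E_u,E_d,E_e)$ | lower bound on $\lvert\sigma\rvert$ | bound on (B.3) |
|---|---|---|
| $(0,0,0)$ | 5 | $\epsilon^4$ |
| $\pm(1,1,0)$ | 2 | $\epsilon\,\delta_u\delta$ |
| $\pm(1,0,1)$ | 3 | $\epsilon^2\delta^2$ |
| $\pm(0,1,-1)$ | 4 | $\epsilon^3\delta^2$ |
| $\pm(0,2,-2)$ | 3 | $\epsilon^2\delta^4$ |
| $(0,m,-m)$, $\lvert m\rvert\ge3$ | 0 | $\delta^6$ |
| $E_u\ne0$, $D\ge4$ | 0 | $\delta_u\delta^3$ |

*Table 4: Lepton-odd solutions of the selection rule.*

Because $\epsilon\le\delta_u\le\delta$, the first five entries are at most $\epsilon\,\delta_u\delta$. Because $\delta^2\le\delta_u$, the last two are at most $\delta_u\delta^3$. This proves $w\le\eta$ for $\rho\ge0$.

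The table also shows that $\Pi\le\delta_u\delta$ for $|\sigma|\le2$, and $\Pi\le\delta_u\delta^3$ for $|\sigma|\le1$. A four-field vertex with $p=2$ has $k=0$. Either $s=4$, with $r=0$ and $|\sigma|\le2$, or $s\le2$, with $r\le4$ and $|\sigma|\le1$. Inserting these cases in (B.2) gives the coefficient quoted in §6.

### B.3 The two exceptional vertices

If $\rho<0$, then $s=0$, since $s$ is even. Gauge invariance and odd $\ell$ leave only $\bar N$ and $\bar u\bar d^\dagger\bar e$, and their conjugates, with $k=0$. Both have $\sigma=0$, for which (4.3) requires

$$E_d\ \text{odd},\qquad E_e\equiv E_d,\qquad E_u\equiv2E_d\pmod5. \tag{B.4}$$

We first show that (B.4) implies $\Pi\le\delta_u^2\delta^2$. If $|E_u|\ge2$, then $D\ge4$ and the claim is immediate. If $|E_u|\le1$, then $|E_d|\ge3$, so $\Pi\le\delta^6\le\delta_u^2\delta^2$. For the tadpole $r=0$, so this proves $|t|\le\delta_u^2\delta^2$.

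The vertex $\bar u\bar d^\dagger\bar e$ has $p\ge1$. In the product in (B.2), its three fields lower an exponent only if $E_u>0$, $E_d<0$ and $E_e>0$, respectively. If at most two of these inequalities hold, then $w\le\epsilon y_0^{-2}\Pi\le\Pi\le\eta$. If all three hold, (B.4) gives $E_e-E_d\ge5$, so $\Pi\le\delta_u\delta^5$. Using $\delta^2\le y_0$, we find

$$w\le\epsilon\,y_0^{-3}\delta_u\delta^5\le\delta_u\delta^3\le\eta .$$

This completes the proof.

## Appendix C: Integrating out the right-handed neutrinos

The tadpole gives a term $m_{\rm soft}\Lambda\,t\bar N$ in the superpotential, and a corresponding soft term. By $SU(3)_N\times U(1)_N$ invariance, the index of $\bar N$ contracts with either $Y_N$ or $\mu_N$. Hence $t=Y_N^Ta+\mu_Nb$, where $a$ and $b$ contain the same charged-fermion Yukawa factors as $t$. Eliminating $\bar N$ at tree level gives $\bar\mu LH_u$, with

$$\frac{|\bar\mu|}{m_{\rm soft}}=\big|\Lambda Y_NM_N^{-1}t\big|\lesssim\left(1+\frac{\Lambda m_\nu}{v_u^2}\right)\delta_u^2\delta^2. \tag{C.1}$$

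There is no enhancement at small $M_R$. For $\Lambda=10^{16}$ GeV the prefactor is about 30, and (C.1) is below $\eta$ in each row of Table 3.

The selection rule also holds below $M_R$, where coefficients need not be analytic in $M_N$. Its derivation requires only $U(1)_A$, the $\mathbb Z_{20}$ subgroup of $U(1)_P$, and the diagonal subgroups of $SU(3)_{u,d,e}$. None of these acts on $Y_N$ or $M_N$. The superpotential stays lepton-even by the nonrenormalization theorem.

Threshold corrections can then be estimated by dimensional analysis. A lepton-odd vertex with $p\ge0$ induces vertices of order $p'$ with coefficients $\Lambda^{-p}M_R^{\,p-p'}$, up to logarithms. If $p'\le p$, this is at most $\Lambda^{-p'}$, and Appendix B applies to the new vertex. If $p'>p$, the new vertex inherits the Yukawa factor of the old one, and its weight is smaller by $(m_{\rm soft}/M_R)^{p'-p}$. In neither case does it exceed $\eta$.
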